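\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\w}{\wedge}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title[The Cartan quartic and geodesic deviation]{Para-K\"ahler-Einstein 4-manifolds,\\ the Cartan quartic and geodesic deviation}
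\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bor, Makhmali and Nurowski proved that the Cartan quartic of the twistor distribution of a para-K\"ahler-Einstein 4-manifold with non-zero scalar curvature is a non-zero multiple of the anti-self-dual Weyl quartic. We give a short proof of this theorem, including the exact factor, in which the Cartan connection of the twistor distribution is never computed. Along a null geodesic the equation of geodesic deviation reduces to $u''''=ABu$, where $A$ is a self-dual and $B$ an anti-self-dual Weyl component, and the Cartan quartic is minus the coefficient of this equation. The argument applies to every split-signature Einstein metric whose self-dual Weyl tensor is parallel and non-zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This article gives a simple proof of the main theorem of Bor, Makhmali and Nurowski \cite{BMN}, which relates the curvature of a para-K\"ahler-Einstein (pKE) metric in dimension four to that of a rank 2 distribution in dimension five.

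The two geometries are linked by a construction of An and Nurowski \cite{AN}. On an oriented 4-manifold with a metric of split signature, the self-dual null planes form a circle bundle $\cN_+$. Lifting each plane horizontally to the point that it represents gives the \emph{twistor distribution} $\cD\subset\rT\cN_+$. Generically this is a (2,3,5)-distribution, and its basic invariant is a binary quartic form on $\cD$, the \emph{Cartan quartic} \cite{Cartan}. For a general metric the quartic involves four derivatives of the Weyl tensor \cite[\S4.3]{BMN}. For pKE metrics the answer is as simple as possible.

\begin{mainthm}[\cite{BMN}]
For a pKE metric with non-zero scalar curvature, the twistor distribution is $(2,3,5)$ away from the two eigenplanes of the para-complex structure. There its Cartan quartic is a non-zero multiple of the anti-self-dual Weyl quartic, so the two quartics have the same root type.
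\end{mainthm}

The proof in \cite[\S4.2.1]{BMN}, which is the only one we know of, lists the fourteen components of the $\mathfrak g_2$-valued Cartan connection of $\cD$ and extracts the quartic from its curvature. That the listed forms are the Cartan connection, and the value of the curvature, are outcomes of a calculation which is not displayed. Related work includes \cite{SW}, where the same distributions arise from a reduction of conformal holonomy, and \cite{NST}, on twistor distributions with vanishing quartic.

Our proof replaces this calculation by the following observation. A null geodesic lies in one self-dual and one anti-self-dual null plane at each of its points. Let $A$ and $B$ be the values of the Weyl tensor on these planes, in a parallel frame. If the metric is Einstein, the two essential components of a Jacobi field orthogonal to the geodesic satisfy
\[
u''=-Av,\qquad v''=-Bu .
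\]
For a pKE metric $A$ is constant, and so
\[
u''''=AB\,u .
\]
On the other hand, Cartan's structure equations show that every (2,3,5)-distribution carries an equation $u''''=-\bC\,u$ along its singular curves, where $\bC$ is the Cartan quartic. The two equations describe the same curve in $\mathbb P^3$, and an equation of this shape is determined by the curve. Hence $\bC=-AB$.

The idea of reading the Cartan quartic from a curve attached to each singular curve is not ours. It comes from the theory of Jacobi curves of Agrachev and Zelenko \cite{AZ,Zel1}. Zelenko \cite{Zel2} identified the Cartan quartic with the invariant of these curves, Doubrov and Zelenko \cite{DZ} treat it as a Wilczynski invariant, and the method was applied to rolling spheres in \cite{Zel1,Agr}. Proposition \ref{prop:jacobi} is a version of Zelenko's theorem, and Lemma \ref{lem:LF} is classical \cite{Wil}. We prove both in the form needed. What we add is that for these twistor distributions the curve is governed by geodesic deviation, which is already in normal form. Apart from textbook pseudo-Riemannian geometry, the only result we quote is Cartan's definition of his quartic, Theorem \ref{thm:cartan}.

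In \S\ref{sec:metrics} we fix notation for null frames and find $A$ for pKE metrics. In \S\ref{sec:235} we show how to recognize the Cartan quartic of any (2,3,5)-distribution. The theorem is proved in \S\ref{sec:twistor}.

\subsection*{Conventions}
Everything is real and smooth, and repeated indices are summed. The curvature conventions are $R_{abcd}=g(R(e_c,e_d)e_b,e_a)$ and $\Ric_{bd}=R^a{}_{bad}$, as in \cite{BMN}, and $S$ is the scalar curvature. When a vector field $X$ has been fixed, $L$ denotes the Lie derivative along it. If $\omega$ is a 1-form with $\omega(X)$ constant, then $L\omega=X\hook\dd\omega$.

\section{Null frames and para-K\"ahler-Einstein metrics}\label{sec:metrics}

In this section we introduce the two curvature functions $A$ and $B$, and show that for a pKE metric $A$ is invariant under parallel transport.

\subsection{Null frames and structure equations}
Let $(M,g)$ be an oriented 4-manifold of split signature. A frame $(e_1,\dots,e_4)$ is \emph{null} if $g(e_1,e_3)=g(e_2,e_4)=1$ and all other products vanish. In such a frame, lowering an index interchanges $1\leftrightarrow3$ and $2\leftrightarrow4$. Let $\cF$ be the bundle of positively oriented null frames. As the frame ranges over $\cF$, the planes $\langle e_1,e_2\rangle$ are the \emph{self-dual} null planes and the planes $\langle e_1,e_4\rangle$ are the \emph{anti-self-dual} ones. They form circle bundles $\cN_+$ and $\cN_-$ over $M$.

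The tautological forms $\theta^a$ and the Levi-Civita forms $\Gamma_{ab}=-\Gamma_{ba}$, $a<b$, are a coframe on $\cF$. They satisfy
\begin{equation}\label{eq:str}
\dd\theta^a=-\Gamma^a{}_b\w\theta^b,\qquad
\dd\Gamma^a{}_b=-\Gamma^a{}_c\w\Gamma^c{}_b+\tfrac12R^a{}_{bcd}\,\theta^c\w\theta^d ,
\end{equation}
and skew-symmetry gives
\begin{equation}\label{eq:skew}
\Gamma^3{}_1=\Gamma^4{}_2=0,\qquad \Gamma^3{}_2=-\Gamma^4{}_1,\qquad \Gamma^3{}_4=-\Gamma^2{}_1 .
\end{equation}
Define functions on $\cF$ by
\[
A=R_{1212},\qquad B=R_{1414}.
\]
Every term in the difference of the Riemann and Weyl tensors contains a factor $g$, so the two tensors agree on a null plane. Thus $A$ and $B$ are the values of the self-dual and anti-self-dual Weyl tensors $Weyl^\pm$ on the bivectors $e_1\w e_2$ and $e_1\w e_4$.

\subsection{Para-K\"ahler-Einstein metrics}
A \emph{para-K\"ahler structure} on $(M,g)$ is a splitting $\rT M=\cH\oplus\bar\cH$ into integrable null plane fields such that the 2-form $\rho=g(K\cdot,\cdot)$ is closed, where $K=1$ on $\cH$ and $K=-1$ on $\bar\cH$. It is \emph{pKE} if $g$ is Einstein, in which case $S$ is constant. For sections $U,V$ of $\cH$, Koszul's formula reads $2g(\nabla_ZU,V)=\dd\rho(Z,U,V)=0$. Since $\cH^\perp=\cH$, the plane field $\cH$ is parallel. Likewise $\bar\cH$ is parallel, and therefore so is $\rho$.

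A null frame $(E_1,\dots,E_4)$ is \emph{adapted} if $\cH=\langle E_1,E_2\rangle$ and $\bar\cH=\langle E_3,E_4\rangle$. Adapted frames orient $M$. The self-dual and anti-self-dual null planes at a point are then
\[
N^+_\mu=\langle E_4-\mu E_1,\ E_3+\mu E_2\rangle,\qquad
N^-_z=\langle E_1+zE_2,\ E_4-zE_3\rangle,
\]
with $\mu,z\in\mathbb R\cup\{\infty\}$. In particular $N^+_0=\bar\cH$ and $N^+_\infty=\cH$. The \emph{anti-self-dual Weyl quartic} is
\begin{align*}
W(z)&=R(E_1+zE_2,\,E_4-zE_3,\,E_1+zE_2,\,E_4-zE_3)\\
&=\Psi_0+4\Psi_1z+6\Psi_2z^2+4\Psi_3z^3+\Psi_4z^4 .
\end{align*}

\begin{lemma}\label{lem:A}
For a para-K\"ahler structure, $A=-\frac18S\,\rho(e_1,e_2)^2$ on $\cF$. If $e_1\w e_2=(E_4-\mu E_1)\w(E_3+\mu E_2)$, this value is $-\frac12S\mu^2$.
\end{lemma}

\begin{proof}
Write $r_{abcd}$ for the curvature components in an adapted frame. As $\cH$ and $\bar\cH$ are parallel and null, $r_{12cd}=r_{34cd}=0$. The first Bianchi identity then gives $r_{1423}=r_{1324}$, so that
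\[
S=2\,\Ric(E_1,E_3)+2\,\Ric(E_2,E_4)=-2(r_{1313}+2r_{1324}+r_{2424}).
\]
The bivector in the statement equals
\[
-E_3\w E_4-\mu\,(E_1\w E_3+E_2\w E_4)-\mu^2E_1\w E_2 .
\]
On it, $A=\mu^2(r_{1313}+2r_{1324}+r_{2424})=-\frac12S\mu^2$ and $\rho=-2\mu$. Both $A$ and $\rho(e_1,e_2)^2$ are quadratic in $e_1\w e_2$. Hence the first formula holds for every basis of $N^+_\mu$, and by continuity also for $\mu=\infty$.
\end{proof}

In \cite{BMN} the coefficient of $\mu^2$ in this expression for $A$ is denoted by $6\Psi_2'$. Thus $\Psi_2'=-S/12$.

\section{(2,3,5)-distributions and fourth order equations}\label{sec:235}

This section does not involve a metric. We recall the definition of the Cartan quartic and show that it is the coefficient of a fourth order equation.

\subsection{The Cartan quartic}
A rank 2 distribution $\cD$ on a 5-manifold $Q$ is \emph{$(2,3,5)$} if $\partial\cD=\cD+[\cD,\cD]$ has rank 3 and $\partial\cD+[\cD,\partial\cD]=\rT Q$. The following is the part of Cartan's solution of the equivalence problem that we use. It is reproduced in \cite[\S3]{Zel2}; see also \cite{Nur}. The notation and normalization are those of \cite{BMN}.

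\begin{theorem}[{\cite[Ch.~VI]{Cartan}}]\label{thm:cartan}
A $(2,3,5)$-distribution determines a bundle $\pi\colon\cG\to Q$ with a coframe $\eta^1,\dots,\eta^5,\zeta_1,\dots,\zeta_9$. At each point of $\cG$ the $\eta^i$ are pulled back from a basis of $\rT^*Q$ in which
\[
\cD=\Ker\{\eta^1,\eta^2,\eta^3\},\qquad \partial\cD=\Ker\{\eta^1,\eta^2\},
\]
and every hyperplane containing $\partial\cD$ is $\Ker\eta^2$ for some point of $\cG$. The structure equations include
\begin{equation}\label{eq:cartan}
\begin{aligned}
\dd\eta^1&=\eta^1\w(2\zeta_1+\zeta_4)+\eta^2\w\zeta_2+\eta^3\w\eta^4,\\
\dd\eta^2&=\eta^1\w\zeta_3+\eta^2\w(\zeta_1+2\zeta_4)+\eta^3\w\eta^5,\\
\dd\eta^3&=\eta^1\w\zeta_5+\eta^2\w\zeta_6+\eta^3\w(\zeta_1+\zeta_4)+\eta^4\w\eta^5,\\
\dd\eta^5&=\eta^2\w\zeta_7-\tfrac43\eta^3\w\zeta_5+\eta^4\w\zeta_3+\eta^5\w\zeta_4,\\
\dd\zeta_3&\equiv\zeta_3\w(\zeta_4-\zeta_1)-\eta^5\w\zeta_5-\eta^1\w(b_0\eta^3+a_0\eta^4+a_1\eta^5)\mod\eta^2,
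\end{aligned}
\end{equation}
where $b_0,a_0,a_1$ are functions on $\cG$. Together with three more curvature functions $a_2,a_3,a_4$, they give a well-defined quartic form on $\cD$, the \emph{Cartan quartic}
\[
\bC=a_0(\eta^4)^4+4a_1(\eta^4)^3\eta^5+6a_2(\eta^4)^2(\eta^5)^2+4a_3\eta^4(\eta^5)^3+a_4(\eta^5)^4 .
\]
\end{theorem}

\subsection{Curves in projective 3-space}
The next lemma is the classical invariance property of the Laguerre--Forsyth normal form \cite{Wil}.

\begin{lemma}\label{lem:LF}
Let $a(t)$ be a curve in a 4-dimensional vector space such that $a,a',a'',a'''$ are independent and $a''''=fa$. Suppose that for another parameter $s$ and a nowhere zero function $m$ one has $\dd^4(ma)/\dd s^4=\tilde f\,ma$. Then $f\,\dd t^4=\tilde f\,\dd s^4$.
\end{lemma}

\begin{proof}
The operator $Ty=m^{-1}(s')^4\,\dd^4(my)/\dd s^4$ is monic of order four in $\dd/\dd t$, and $Ta=(s')^4\tilde fa$. By the independence of $a,a',a'',a'''$,
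\[
Ty=y''''+cy,\qquad c=(s')^4\tilde f-f .
\]
We must show that $c=0$. The functions $w=m^{-1/3}(k_0+k_1s)$, with $k_0,k_1$ constant, satisfy $T(w^3)=0$. They are the solutions of an equation $w''=h_1w'+h_0w$.

Fix $t_0$, put $\tau=t-t_0$, and take the solution with $w(t_0)=0$ and $w'(t_0)=1$. Then $(w^3)''''=-cw^3=O(\tau^3)$. So $w^3=\tau^3+O(\tau^7)$, that is, $w=\tau+O(\tau^5)$. It follows that $h_1(t_0)=w''(t_0)=0$ for every $t_0$, and then that $h_0(t_0)=w'''(t_0)=0$. Hence every $w$ is affine in $t$, and $cw^3=-(w^3)''''=0$.
\end{proof}

\subsection{Recognizing the Cartan quartic}

\begin{definition}\label{def:jacobi}
A \emph{Jacobi system} for a (2,3,5)-distribution $\cD\subset\rT Q$ is a submersion $\pi\colon P\to Q$ together with a vector field $X$, 1-forms $\alpha,\beta$ and a function $f$ on $P$, such that at every point
\begin{itemize}
\item[(J1)] $\pi_*X$ is a non-zero vector in $\cD$, and $\Ker\{\alpha,\beta\}=\pi_*^{-1}(\partial\cD)$;
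\item[(J2)] $L\beta=0$, and $L^4\alpha\equiv f\alpha$ modulo $\beta$;
\item[(J3)] $\beta\w\dd\beta\w\dd\beta\neq0$, and $\beta,\alpha,L\alpha,L^2\alpha,L^3\alpha$ are independent.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:jacobi}
Every Jacobi system satisfies $f=-\bC(\pi_*X)$.
\end{proposition}

\begin{proof}
We check this for one Jacobi system, and then compare any other with it.

\emph{Step 1: Cartan's system.} On $\cG$ let $X$ be the vector field dual to $\eta^4$, and put $\alpha=\eta^1$, $\beta=\eta^2$. Inserting $X$ into \eqref{eq:cartan} gives
\[
L\eta^2=0,\qquad L\eta^1=-\eta^3,\qquad L\eta^3=\eta^5,\qquad L\eta^5=\zeta_3,\qquad L\zeta_3\equiv a_0\eta^1\mod\eta^2 .
\]
Also $\dd\eta^2\equiv\eta^1\w\zeta_3+\eta^3\w\eta^5$ modulo $\eta^2$. So this is a Jacobi system, with $f=-a_0=-\bC(\pi_*X)$.

\emph{Step 2: all systems follow the same curves.} Let $Y$ be the 6-manifold of hyperplanes in $\rT Q$ that contain $\partial\cD$. Let $\lambda$ be a local 1-form on $Y$ whose kernel at $y$ is the preimage of the hyperplane $y$. A Jacobi system defines a map
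\[
\phi\colon P\to Y,\qquad \phi(p)=\pi_*\Ker\beta_p ,
\]
and $\phi^*\lambda$ is a nowhere zero multiple of $\beta$. Hence the 5-form $\Omega=\lambda\w\dd\lambda\w\dd\lambda$ pulls back to a nowhere zero multiple of $\beta\w\dd\beta\w\dd\beta$. For Cartan's system $\phi$ is onto, so $\Omega$ vanishes nowhere. Its kernel is therefore a line field $\Xi$ on $Y$, which depends only on $\cD$.

In any Jacobi system $\beta(X)=0$ and $X\hook\dd\beta=L\beta=0$. So the restriction of $\Omega$ to the image of $\phi_*$ is non-zero, and has the non-zero vector $\phi_*X$ in its kernel. The image must then have dimension 6. Thus $\phi$ is a submersion and $\phi_*X$ spans $\Xi$. In particular $\Xi$ projects into $\cD$.

\emph{Step 3: all systems give the same curve in $\mathbb P^3$.} Work in a flow box of $\Xi$, with 5-dimensional leaf space $\Sigma$, and fix a leaf $\gamma\in\Sigma$. At a point $y$ of this leaf, the covectors on $Q$ that annihilate $\partial\cD$ pull back to covectors that annihilate $\Xi$. They therefore form a plane $\Pi_y\subset\rT^*_\gamma\Sigma$, which contains the line $\ell_y$ spanned by $\lambda_y$. Both depend only on $\cD$.

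For a Jacobi system, let $\psi$ be $\phi$ followed by the projection to $\Sigma$. This is a submersion, constant along the orbits of $X$. An orbit $p(t)$ lying over $\gamma$ gives a parametrization $y(t)=\phi(p(t))$ of the leaf. By (J1),
\[
\alpha_{p(t)}=\psi^*a(t),\qquad \beta_{p(t)}=\psi^*b(t),
\]
where $a(t),b(t)$ is a basis of $\Pi_{y(t)}$ and $b(t)$ spans $\ell_{y(t)}$. Since the flow of $X$ preserves $\psi$, the operator $L$ acts on $a$ and $b$ as $\dd/\dd t$. By (J2), $b$ is constant, so $\ell=\ell_y$ does not depend on $y$. By (J2) and (J3), in the 4-dimensional space $\rT_\gamma^*\Sigma/\ell$ one has $a''''=fa$, with $a,a',a'',a'''$ independent. Moreover $a(t)$ spans the line $\Pi_{y(t)}/\ell$.

Two Jacobi systems thus give curves that differ only by a factor and a change of parameter. By Lemma \ref{lem:LF} they give the same quartic differential $f\,\dd t^4$ on the leaf. The differential $\bC(\pi_*X)\,\dd t^4$ is also the same for both, because it is the pull-back of $\bC$ to the leaf. Cartan's system covers all of $Y$, so Step 1 completes the proof.
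\end{proof}

The leaves of $\Xi$ are the abnormal extremals of $\cD$, and $y\mapsto\Pi_y/\ell$ is, up to duality, the projective curve studied in \cite{DZ}.

\section{Twistor distributions of pKE metrics}\label{sec:twistor}

We now show that the null frame bundle, with its geodesic flow, is a Jacobi system for the twistor distribution. The main theorem follows by evaluating $A$ and $B$.

\subsection{The twistor distribution on $\cN_+$}
Let $\pi\colon\cF\to\cN_+$ send a frame to the plane $\langle e_1,e_2\rangle$. At a point $N\in\cN_+$, the twistor distribution $\cD$ consists of the horizontal lifts $\hat v$ of the vectors $v\in N$. Since $N^\perp=N$, the plane $\langle e_1,e_2\rangle$ is parallel along a curve of frames exactly when $g(\nabla e_1,e_2)=\Gamma^4{}_1$ vanishes on the curve. Hence
\[
\pi_*^{-1}(\cD)=\Ker\{\theta^3,\theta^4,\Gamma^4{}_1\}.
\]
Equations \eqref{eq:str} and \eqref{eq:skew} give
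\begin{equation}\label{eq:235}
\begin{aligned}
\dd\theta^3&\equiv\Gamma^4{}_1\w\theta^2+\Gamma^2{}_1\w\theta^4&&\mod\theta^3,\\
\dd\theta^4&\equiv-\Gamma^4{}_1\w\theta^1&&\mod\theta^3,\theta^4,\\
\dd\Gamma^4{}_1&\equiv-A\,\theta^1\w\theta^2&&\mod\theta^3,\theta^4,\Gamma^4{}_1 .
\end{aligned}
\end{equation}
So, as found in \cite{AN}, $\cD$ is (2,3,5) precisely on the open set $\cN_+^*$ of planes on which $A\neq0$. Over this set $\pi_*^{-1}(\partial\cD)=\Ker\{\theta^3,\theta^4\}$.

\subsection{Geodesic deviation and the main theorem}
Let $X$ be the vector field on $\cF$ with $\theta^a(X)=\delta^a_1$ and $\Gamma^a{}_b(X)=0$. Its orbits are parallel frames along null geodesics with velocity $e_1$, and $\pi_*X=\hat e_1$.

\begin{proposition}\label{prop:AB}
If $g$ is Einstein and $X(A)=0$, then $\bC(\hat e_1)=-AB$ wherever $A\neq0$.
\end{proposition}

\begin{proof}
Inserting $X$ into \eqref{eq:str} gives the equation of geodesic deviation,
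\[
L\theta^a=\Gamma^a{}_1,\qquad L\Gamma^a{}_1=R^a{}_{11d}\,\theta^d .
\]
In particular $L\theta^3=0$, so congruences modulo $\theta^3$ may be differentiated. As $g$ is Einstein and $e_1$ is null, $2R_{1214}=\Ric_{11}=0$. Therefore, modulo $\theta^3$,
\[
L^2\theta^4=R_{211d}\,\theta^d\equiv-A\,\theta^2,\qquad
L^2\theta^2=R_{411d}\,\theta^d\equiv-B\,\theta^4 .
\]
Since $X(A)=0$, it follows that
\[
L\theta^4=\Gamma^4{}_1,\qquad L^2\theta^4\equiv-A\,\theta^2,\qquad L^3\theta^4\equiv-A\,\Gamma^2{}_1,\qquad L^4\theta^4\equiv AB\,\theta^4 .
\]
Together with the first line of \eqref{eq:235}, this shows that $\alpha=\theta^4$, $\beta=\theta^3$ and $f=AB$ form a Jacobi system on $\pi^{-1}(\cN_+^*)$. Now apply Proposition \ref{prop:jacobi}.
\end{proof}

To compare the two quartics of a pKE metric, note that the line $N^+_\mu\cap N^-_z$ is spanned by
\[
v=E_4-zE_3-\mu(E_1+zE_2).
\]
This identifies the lines in $\cD$ at $N^+_\mu$ with the anti-self-dual null planes at the base point. Put $C(z)=\bC(\hat v)$. This is the polynomial $C(z)$ of \cite{BMN}, where $\hat v$ is described as the vector of $\cD$ whose $E_4$- and $E_3$-components are $1$ and $-z$.

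\begin{theorem}\label{thm:main}
Let $(M,g,K)$ be a pKE 4-manifold with $S\neq0$. The twistor distribution is $(2,3,5)$ exactly on $\cN_+\setminus\{\cH,\bar\cH\}$, and at the point $N^+_\mu$ of this set
\[
C(z)=\tfrac12S\mu^2\,W(z)=-6\mu^2\Psi_2'\left(\Psi_0+4\Psi_1z+6\Psi_2z^2+4\Psi_3z^3+\Psi_4z^4\right).
\]
In particular, the Cartan quartic and the anti-self-dual Weyl quartic have the same root type.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:A}, $A$ vanishes exactly on the planes with $\mu=0$ or $\mu=\infty$, which gives the first claim. The same lemma gives $X(A)=0$, because $S$ is constant and $\rho,e_1,e_2$ are parallel along the orbits of $X$. So Proposition \ref{prop:AB} applies. Take the null frame
\[
e_1=v,\qquad e_2=E_3+\mu E_2,\qquad e_3=E_2,\qquad e_4=E_1+zE_2 .
\]
It is positively oriented for $\mu=z=0$, and hence for all $\mu,z$. It satisfies
\[
e_1\w e_2=(E_4-\mu E_1)\w(E_3+\mu E_2),\qquad e_1\w e_4=(E_4-zE_3)\w(E_1+zE_2).
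\]
Thus $A=-\frac12S\mu^2$ and $B=W(z)$, and $C(z)=-AB=\frac12S\mu^2W(z)$.
\end{proof}

\begin{remark}
The hypothesis $X(A)=0$ holds whenever $Weyl^+$ is parallel. So for every split-signature Einstein metric with parallel $Weyl^+\neq0$, the Cartan quartic on $\cN_+^*$ is minus the product of the two Weyl quartics, and has the root type of $Weyl^-$.
\end{remark}

\begin{remark}
For an arbitrary Einstein metric the same computation gives
\[
L^2(A^{-1}L^2\theta^4)\equiv B\,\theta^4\mod\theta^3 .
\]
Unless $X(A)=0$, this equation contains a third order term and is not of the form (J2). Passing to $\cN_-$ interchanges $A$ and $B$, and for a pKE metric $B$ need not be constant along null geodesics. This is why the argument does not extend to $\cN_-$, where derivatives of $Weyl^-$ enter the Cartan quartic \cite[\S4.3]{BMN}.
\end{remark}

\end{document}
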